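# Towards the γ-positivity of the Z-polynomial of a polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Z-polynomial of a convex polytope $P$ is palindromic, and it is an open question whether its γ-vector is nonnegative, as it is for matroids. We split $\gamma_k$ into $k+1$ integers that interpolate between the toric $g_k$ of $P$ and that of its polar. It follows that $\gamma_2$ and $\gamma_3$ are nonnegative in every dimension. We also prove a consequence of γ-positivity that involves all degrees: the coefficients of $Z(t)/(1+t)^2$ are nonnegative up to the middle. The polytope need not be rational and need not have an antiprism. — The answer is partial: we do not determine the sign of $\gamma_k$ for $k\ge4$.

## 1. The Z-Polynomial and Minimal Extension Sheaves

We state the results and collect the facts on fans used in their proofs.

Let $P$ be a polytope of dimension $d\ge1$, and let $\sigma$ be the cone over $P$ in a real vector space $V$ of dimension $n=d+1$. The letters $F,G$ denote faces of $\sigma$, including $0$ and $\sigma$. We write $V_F$ for the span of $F$ and $|F|$ for its dimension. The dual face $F^\diamond=\sigma^\vee\cap F^\perp$ has dimension $n-|F|$, and $\sigma^\vee$ is a cone over the polar polytope $P^*$.

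Stanley's polynomials $g_G(t)=\sum_k g_k(G)t^k$ (see [13]) are determined by their value $1$ for the zero cone, the bound $\deg g_G<|G|/2$ for $G\ne0$, and the identity
$$t^{|G|}g_G(t^{-1})=\sum_{F\le G}g_F(t)\,(t-1)^{|G|-|F|}.\tag{1}$$
Thus $g_k(P)=g_k(\sigma)$ and $g_k(P^*)=g_k(\sigma^\vee)$.

**Definition** (Proudfoot [12]). *The Z-polynomial of $P$ is*
$$Z(t)=\sum_F t^{|F|}g_F(t^{-1})\,g_{F^\diamond}(t).$$

It is palindromic of degree $n$, so there are unique integers $\gamma_k$ with
$$Z(t)=\sum_{2k\le n}\gamma_k\,t^k(1+t)^{n-2k}.$$

Ferroni and Riccardi [8] identified $Z$ with the toric $h$-polynomial of the poset of intervals of the face lattice of $P$. When that poset is the face lattice of a polytope, an *antiprism* of $P$, Karu's theorem [10] shows that $Z$ is unimodal. Unimodality does not determine the signs of the $\gamma_k$, and by Dobbins [6] an antiprism need not exist. For the Z-polynomial of a matroid, all $\gamma_k$ are nonnegative [7]. To our knowledge, the corresponding statement for polytopes is open.

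**Main Theorem.** *Let $P$ be any convex polytope.*

*i) For $k=2,3$ with $2k\le n$, one has $\gamma_k\ge g_k(P)+g_k(P^*)\ge0$.*

*ii) For $2k<n$, the coefficient of $t^k$ in the series $Z(t)/(1+t)^2$ is nonnegative. If $d$ is odd, this series is a polynomial with nonnegative coefficients.*

Part i) is proved in section 3 and part ii) in section 4.

We use the minimal extension sheaf $E$ on the fan of faces of $\sigma$. It was introduced by Barthel, Brasselet, Fieseler and Kaup [2], [9] and by Bressler and Lunts [5]. Let $A_F=\operatorname{Sym}V_F^*$, with linear forms in degree **one**. The sheaf consists of graded $A_F$-modules $E_F$ with compatible restriction maps, and $E_0=\mathbf R$. Let $E_{\partial F}$ be the module of sections over the proper faces of $F$. We set $K_F=\ker(E_F\to E_{\partial F})$ and $K_0=\mathbf R$. For a graded ring $B$, the ideal of elements of positive degree is denoted by $B^+$.

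**Theorem** ([2], [5], [10]).

*(a) For $F\ne0$, the map $E_F\to E_{\partial F}$ is onto, and it is bijective modulo $A_F^+$.*

*(b) The $A_F$-modules $E_F$ and $K_F$ are free. The first has $g_k(F)$ generators of degree $k$, and the second has $g_k(F)$ generators of degree $|F|-k$.*

*(c) Let $e$ be an interior point of $\sigma$. Let $B\subset A_\sigma$ be the subalgebra generated by the linear forms vanishing at $e$, and let $\ell$ be a linear form with $\ell(e)=1$. Then $E_{\partial\sigma}$ is a free $B$-module. The space $IH=E_{\partial\sigma}/B^+E_{\partial\sigma}$ lives in degrees $0,\dots,d$, and $\ell^{\,d-2k}\colon IH^k\to IH^{d-k}$ is bijective for $2k\le d$.*

By (a), a section over a subfan extends to $\sigma$, one face at a time. In particular, each element of $K_F$ extends to a section that vanishes on all faces not containing $F$. Choose such extensions linearly and homogeneously. By induction on $G$, we obtain isomorphisms of graded vector spaces
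$$E_G\cong\bigoplus_{F\le G}K_F,\tag{2}$$
under which the restriction maps become the projections.

## 2. A g-Polynomial in Two Variables

We now refine the γ-vector. This section uses only the identity (1) and the degree bound.

Set $\tilde g_F(p,\xi)=\sum_k g_k(F)\,p^k\xi^{|F|-2k}$. This polynomial is divisible by $\xi$ unless $F=0$. The substitution $t=(u+\delta)/u$ turns (1) into
$$\tilde g_G(p,u+\delta)=\sum_{F\le G}\tilde g_F(p,u)\,\delta^{|G|-|F|}\qquad\text{for }p=u(u+\delta).\tag{3}$$
We consider
$$C(p,q,\xi,\eta)=\sum_F\tilde g_F(p,\xi)\,\tilde g_{F^\diamond}(q,\eta).$$

**Expansion Theorem.** *There is a unique polynomial*
$$\Gamma(p,q,w)=\sum_{2a+2b\le n}g_{a,b}\;p^aq^bw^{n-2a-2b},\qquad g_{a,b}\in\mathbf Z,$$
*such that, in every commutative ring,*
$$C(p,q,\xi,\eta)=\Gamma(p,q,\xi+\eta)\quad\text{whenever}\quad\xi\eta(\xi+\eta)=p\eta+q\xi.\tag{4}$$

*Proof.* Let $u,v,\delta$ be indeterminates, and put
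$$p=u(u+\delta),\qquad q=v(v+\delta),\qquad w=u+v+\delta.$$
The quadratic polynomial
$$f(\xi)=w\xi(w-\xi)-p(w-\xi)-q\xi=-w\xi^2+(w^2+p-q)\xi-pw$$
has the two roots $u$ and $u+\delta$. So $u,v,\delta$ are algebraic over $\mathbf Q(p,q,w)$, and $R=\mathbf Z[p,q,w]$ is a polynomial ring.

Let $c(\xi)=C(p,q,\xi,w-\xi)\in R[\xi]$. Applying (3) first to the faces of $\sigma^\vee$ and then to those of $\sigma$ gives
$$c(u)=\sum_{F\le G}\tilde g_F(p,u)\,\delta^{|G|-|F|}\,\tilde g_{G^\diamond}(q,v)=c(u+\delta).$$
Hence, over the fraction field of $R$, the remainder of $c$ modulo $f$ is a constant $\Gamma$. Write $\Gamma=r_1/r_2$ with coprime $r_1,r_2\in R$. Since $f$ is primitive, Gauss's lemma gives $r_2c-r_1=fh$ with $h\in R[\xi]$.

Suppose that a prime $\pi$ of $R$ divides $r_2$. Then $fh$ is a nonzero constant in $(R/\pi)[\xi]$, so $f$ is constant modulo $\pi$. Thus $\pi$ divides both $w$ and $w^2+p-q$, which is impossible.

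Therefore $\Gamma\in R$ and $c-\Gamma\in fR[\xi]$, which proves (4). The equation $\Gamma=c(u)$ gives uniqueness. It also shows that $\Gamma$ is homogeneous of degree $n$ in $u,v,\delta$, so $\Gamma$ has the stated form. ∎

We put $g_{a,b}=0$ for $2a+2b>n$.

**Corollary.**

*i) One has $\gamma_k=\sum_{a+b=k}g_{a,b}$.*

*ii) One has $g_{a,b}(P)=g_{b,a}(P^*)$ and $g_{a,0}=g_a(P)$.*

*iii) If $2a+2b=n$, then $g_{a,b}=0$.*

*Proof.* The symmetry in ii) follows from uniqueness. For the other statements, evaluate (4) at the points $(t,t,t,1)$, $(p,0,1,0)$ and $(p,q,0,0)$. This gives
$$Z(t)=\Gamma(t,t,1+t),\qquad g_\sigma(p)=\Gamma(p,0,1),\qquad 0=\Gamma(p,q,0).\qquad∎$$

The coefficients with $b=1$ depend only on the $g$-polynomials of $\sigma$ and its facets.

**Facet Formula.** *For every $a\ge0$,*
$$g_{a,1}=\sum_{k\le a}\Big(\sum_{|F|=n-1}g_k(F)-(n-2k)\,g_k(\sigma)\Big).$$

*Proof.* Apply (4) in $\mathbf Z[p][[\eta]]$ with $\xi=1-\eta$ and $q=\eta(1-p/\xi)$, and compute modulo $\eta^2$. As $q\equiv\eta(1-p)$, the right side of (4) is
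$$g_\sigma(p)+\eta(1-p)\sum_a g_{a,1}p^a.$$

On the left side, a face of codimension $j\ge2$ contributes multiples of $q^l\eta^{j-2l}$ with $2l<j$. These vanish, because $j-l\ge2$. The cone $\sigma$ and its facets contribute
$$g_\sigma(p)-\eta\sum_k(n-2k)g_k(\sigma)p^k+\eta\sum_{|F|=n-1}g_F(p).$$
It remains to compare the coefficients of $\eta$ and divide by $1-p$. ∎

## 3. Lefschetz Strings and Facets

The hard Lefschetz theorem determines the sign in the Facet Formula. The reason is that multiplication by $\ell$ preserves the submodule of each stalk generated in low degrees.

**Theorem.** *If $\min(a,b)\le1$, then $g_{a,b}\ge0$.*

*Proof.* By the corollary in section 2 and property (b), it suffices to show $g_{a,1}\ge0$. We use the notation of (c).

By (a) and (b), the space $IH/\ell\,IH$ has dimension $g_k(\sigma)$ in degree $k$. By (c), this is also the dimension of the primitive part of $IH^k$. Choose a homogeneous basis of the primitive classes and lift it to elements $u_i\in E_{\partial\sigma}$, of degrees $k_i$. The Lefschetz decomposition says that the elements
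$$\ell^{\,j}u_i,\qquad 0\le j<n-2k_i,$$
map to a basis of $IH$. As $E_{\partial\sigma}$ is a graded free $B$-module, they form a $B$-basis of it. Those with $k_i\le a$ therefore span a free $B$-module $L$ of rank
$$\sum_{k\le a}(n-2k)\,g_k(\sigma).$$

Let $F$ be a facet, and let $E_F^{(a)}\subset E_F$ be the $A_F$-submodule generated by the elements of degree at most $a$. Since $e\notin V_F$, restriction identifies $B$ with $A_F$. So $E_F^{(a)}$ is a free $B$-module of rank $\sum_{k\le a}g_k(F)$. If $k_i\le a$, it contains $u_i|_F$, and hence all the elements $\ell^{\,j}u_i|_F$.

A section over $\partial\sigma$ is determined by its restrictions to the facets. We thus have an injection of $B$-modules
$$L\hookrightarrow\bigoplus_{|F|=n-1}E_F^{(a)}.$$
By the Facet Formula, the difference of the two ranks is $g_{a,1}$. ∎

**Proof of part i) of the Main Theorem.** If $a+b\le3$, then $\min(a,b)\le1$. So for $k=2,3$, every term of $\gamma_k=\sum_{a+b=k}g_{a,b}$ is nonnegative. The two outer terms are $g_k(P)$ and $g_k(P^*)$. ∎

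For $d\ge4$, the second coefficient reads explicitly
$$\gamma_2=g_2(P)+g_2(P^*)+\big(f_{0,d-1}-(d-1)(f_0+f_{d-1})+(d+1)(d-2)\big),$$
where $f_{0,d-1}$ counts the incidences between vertices and facets of $P$. The bracket is $g_{1,1}$. For simplicial $P$, its nonnegativity is Barnette's lower bound for the number of facets [1]. For the 5-cube, the formula gives $\gamma_2=15+5+10$.

## 4. Orthogonal Pairs of Faces and a Periodic Complex

To reach all degrees, we work with the sheaves of $\sigma$ and $\sigma^\vee$ together.

Let $E'$ be the minimal extension sheaf of $\sigma^\vee$, with kernels $K'$ as in section 1. The cones $F\times G^\diamond$ with $F\le G$ form a fan $\Lambda$ in $V\oplus V^*$. It carries the sheaf with stalks $E_F\otimes E'_{G^\diamond}$. Sheaves on this fan have been used by Borisov [3].

Let $M$ be the space of global sections. It is a finitely generated bigraded module over $S=\operatorname{Sym}V^*\otimes\operatorname{Sym}V$, where $V^*$ has degree $(1,0)$ and $V$ has degree $(0,1)$. By (2),
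$$M\cong\bigoplus_{F\le G}K_F\otimes K'_{G^\diamond}\tag{5}$$
as a vector space. Restriction to a subfan is the projection onto the summands belonging to that subfan.

**Two filtrations.** We exhaust $\Lambda$ by subfans in two ways. In the first, we add all pairs $(F,G)$ with a given $F$ at once, taking the faces $F$ by increasing dimension. In the second, we add all pairs with a given $G$, taking the faces $G$ by decreasing dimension. By (2) and (5), the kernels of restriction form two filtrations of the $S$-module $M$, with respective quotients
$$I_F=K_F\otimes E'_{F^\diamond}\qquad\text{and}\qquad J_F=E_F\otimes K'_{F^\diamond},$$
one for each face $F$.

Both $I_F$ and $J_F$ are free over the coordinate ring of the $n$-dimensional space $V_F\times F^\perp$. With $r=|F|$, their generators have the respective degrees
$$(r-k,\ l)\qquad\text{and}\qquad(k,\ n-r-l),\qquad\text{where }g_k(F)\,g_l(F^\diamond)\ne0.\tag{6}$$
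Put $m=r-2k$ and $m'=n-r-2l$. Then $m,m'\ge0$. Moreover $m\ge1$ unless $F=0$, and $m'\ge1$ unless $F=\sigma$.

Let $\Phi(s,t)$ be the Hilbert series of $M$. The first filtration gives
$$\Phi(s,t)=\sum_F\frac{s^{|F|}g_F(s^{-1})\,g_{F^\diamond}(t)}{(1-s)^{|F|}(1-t)^{n-|F|}},\qquad\text{so}\qquad\Phi(t,t)=\frac{Z(t)}{(1-t)^n}.\tag{7}$$

**Positivity Theorem.** *Let $\alpha\ge0$ and $\beta\ge1$ be integers with $\alpha+\beta=n$. If $2a\le\alpha$ and $2b\le\beta$, then the coefficient of $s^at^b$ in*
$$\frac{(1-s)^\alpha(1-t)^\beta}{1-st}\,\Phi(s,t)$$
*is nonnegative.*

For the proof, choose dual bases $x_1,\dots,x_n$ of $V^*$ and $y_1,\dots,y_n$ of $V$. We take them generic, so that $x_1,\dots,x_r$ are coordinates on $V_F$ for every face $F$ of dimension $r$. Then $y_{r+1},\dots,y_n$ are coordinates on $F^\perp$. The quadric $\sum x_iy_i$ vanishes on every cone of $\Lambda$, so it annihilates $M$.

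Let $N$ be a bigraded module annihilated by $\sum_{i\in U}x_iy_i$, where $U\subset\{1,\dots,n\}$. For $i\in U$, let $W_i$ have a basis consisting of an even vector $e_i^+$ and an odd vector $e_i^-$, of degrees $\pm(\tfrac14,-\tfrac14)$. Set
$$D_ie_i^+=x_ie_i^-,\qquad D_ie_i^-=y_ie_i^+.$$
With the usual sign rule, the $D_i$ anticommute on $N\otimes\bigotimes_{i\in U}W_i$. So $D=\sum D_i$ has square zero and degree $(\tfrac12,\tfrac12)$. We denote its homology by $T_U(N)$, and we omit $U$ if it contains all indices. A short exact sequence of modules gives a long exact sequence in homology, whose connecting map has degree $(\tfrac12,\tfrac12)$.

The next lemma is an elementary form of Knörrer's periodicity [11].

**Reduction Lemma.** *Let $i\in U$. If $x_i$ acts injectively on $N$, then $T_U(N)\cong e_i^-\otimes T_{U\setminus i}(N/x_iN)$. If $y_i$ acts injectively, then $T_U(N)\cong e_i^+\otimes T_{U\setminus i}(N/y_iN)$.*

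*Proof.* By symmetry we treat only $x_i$. With $D'$ the operator for $U\setminus i$, we have
$$D(e_i^+z)=e_i^-x_iz+e_i^+D'z,\qquad D(e_i^-z)=e_i^+y_iz-e_i^-D'z.$$
So taking the $e_i^-$-component modulo $x_i$ is a surjective chain map, up to the sign of $D'$. Its kernel consists of the elements $e_i^+z+e_i^-x_iz'$.

If such an element is a cycle, subtracting $D(e_i^+z')$ leaves a cycle of the form $e_i^+z''$. Then $x_iz''=0$, so $z''=0$. Hence the kernel is acyclic. ∎

The following lemma is a counterpart of Braden's exact complex relating the intersection cohomology of a cone to that of its dual [4].

**Vanishing Lemma.** *One has $T(M)=0$.*

*Proof.* Apply the Reduction Lemma along the regular sequence $x_1,\dots,x_r,y_{r+1},\dots,y_n$. It identifies $T(I_F)$ and $T(J_F)$ with the spaces of generators of $I_F$ and $J_F$, shifted by $\frac{n-2r}4(1,-1)$. By (6),
$$T(I_F)\text{ lives in degrees }\Big(\frac n4+\frac m2,\ \frac n4-\frac{m'}2\Big),\qquad T(J_F)\text{ lives in degrees }\Big(\frac n4-\frac m2,\ \frac n4+\frac{m'}2\Big).\tag{8}$$
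We always have $m+m'>0$. So the first filtration confines $T(M)$ to degrees $(u,v)$ with $u>v$, and the second confines it to degrees with $u<v$. ∎

**Proof of the Positivity Theorem.** Let $N$ be the module of sections over the subfan of pairs with $|F|\le\alpha<|G|$. By (5) there is an exact sequence
$$0\to M^+\oplus M^-\to M\to N\to0.\tag{9}$$
Here $M^+$ is filtered by the $I_F$ with $|F|>\alpha$, and $M^-$ by the $J_F$ with $|F|\le\alpha$.

*Step 1: freeness.* The filtrations show that $M$ and $M^\pm$ have depth $n$. So $N$ has depth at least $n-1$. The stalks over the subfan, and hence $N$, are finitely generated over the polynomial ring
$$B=\mathbf R[x_1,\dots,x_\alpha,y_{\alpha+2},\dots,y_n]$$
in $n-1$ variables. Therefore $N$ is a free $B$-module.

Put $H=N/B^+N$, $x=x_{\alpha+1}$ and $y=y_{\alpha+1}$. Then $xy=0$ on $H$.

*Step 2: exactness in low degrees.* We have $m\ge1$ for the quotients of $M^+$, and $m'\ge1$ for those of $M^-$. By (8), every degree of $T(M^+\oplus M^-)$ has a coordinate that is at least $\frac n4+\frac12$. The Vanishing Lemma and (9) now give
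$$T(N)_{u,v}=0\qquad\text{if }u<\tfrac n4\text{ and }v<\tfrac n4.\tag{10}$$

Applying the Reduction Lemma to the variables of $B$, we find that $T(N)$ is the direct sum of two spaces:

- $\ker(y|H)/xH$, shifted by $\frac{\beta-\alpha-2}4(1,-1)$;
- $\ker(x|H)/yH$, shifted by $\frac{\beta-\alpha}4(1,-1)$.

By (10), we have $\ker y=xH$ in degree $(a,b)$ if $2a\le\alpha$ and $2b\le\beta-2$. Likewise $\ker x=yH$ in degree $(a,b)$ if $2a<\alpha$ and $2b<\beta$. So, for $2a\le\alpha$ and $2b\le\beta$, the sequence
$$0\to(H/yH)_{a-1,b-1}\xrightarrow{\ x\ }H_{a,b-1}\xrightarrow{\ y\ }H_{a,b}\to(H/yH)_{a,b}\to0\tag{11}$$
is exact.

*Step 3: counting.* By (6), the module $M^+$ lives in degrees $(a,b)$ with $2a>\alpha$, and $M^-$ in degrees with $2b>\beta$. So $M$ and $N$ agree in the range $2a\le\alpha$, $2b\le\beta$.

Put $c_{a,b}=\dim(H/yH)_{a,b}$. In that range, (11) and Step 1 give
$$c_{a,b}-c_{a-1,b-1}=\dim H_{a,b}-\dim H_{a,b-1}=[s^at^b]\,(1-s)^\alpha(1-t)^\beta\,\Phi(s,t).$$
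Summing along the diagonal shows that the coefficient in the theorem equals $c_{a,b}\ge0$. ∎

**Proof of part ii) of the Main Theorem.** We let $\alpha$ vary with $a$. For a power series $\Psi(s,t)$, the Lagrange–Bürmann formula states that
$$\sum_{a\ge0}z^a\,[s^a]\big((1-s)^{2a}\Psi(s,t)\big)=\frac{\Psi(s_0,t)}{1+2z(1-s_0)},$$
where $s_0$ is the power series in $z$ with $s_0=z(1-s_0)^2$. For $z=t/(1-t)^2$ we have $s_0=t$, and the right side becomes $\Psi(t,t)\,(1-t)/(1+t)$.

Take $\Psi=(1-t)^n\Phi/(1-st)$. By (7), $\Psi(t,t)=Z(t)/(1-t^2)$. Hence
$$[t^k]\,\frac{Z(t)}{(1+t)^2}=\sum_{a+b=k}[s^at^b]\,\frac{(1-s)^{2a}(1-t)^{n-2a}}{1-st}\,\Phi(s,t).$$
If $2k<n$, each summand is nonnegative by the Positivity Theorem with $\alpha=2a$.

If $n$ is even, then $\gamma_{n/2}=0$ by the corollary in section 2. So $Z/(1+t)^2$ is a palindromic polynomial of degree $n-2$, and all its coefficients are nonnegative. ∎

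Full γ-positivity would follow from $g_{a,b}\ge0$ for all $a,b\ge2$. We have no proof of this, even for $g_{2,2}$.
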